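# Sharp bounds for the regularity of almost stable relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Girón proved, without bounds, that a subset of a finite group inducing few half-graphs of height $k$ is within $\varepsilon|H|$ of a union of cosets of a normal subgroup $H$ of bounded index. We show that the optimal bound is a tower of exactly $k-1$ exponentials with $\Theta_k(\varepsilon^{-1}\log\varepsilon^{-1})$ on top. Without normality the bound is polynomial, and the optimal exponent is $2^{\Theta(k)}$. Both results are new even for stable sets. We also lower Girón's exponential bound on the Cantor–Bendixson rank of an almost stable formula to the optimal value $k-1$, and we obtain the optimal exponent $k-1$ in his graph regularity lemma.

## 1. Introduction

Fix $k\ge2$. The letters $c,C$ denote positive constants depending only on $k$, which may change between occurrences. Implied constants also depend only on $k$. We write $\mu$ for the uniform probability measure on a finite set, and $\exp^{(j)}$ for the $j$-fold iterated exponential.

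Regard a relation as a matrix $E:U\times V\to\{0,1\}$ with rows $U$ and columns $V$. A *half-graph of height $k$* consists of rows $x_1,\dots,x_k$ and columns $y_1,\dots,y_k$ with $E(x_i,y_j)=1\iff i\le j$. The relation is *$k$-stable* if it has none. For finite $U,V$, let $\operatorname{hg}(E)$ be the number of half-graphs of height $k$ divided by $|U|^k|V|^k$. For a subset $A$ of a group $G$, these notions refer to $E(x,y)=1_A(x^{-1}y)$, and we write $\operatorname{hg}(A)$.

### Previous results

Girón [G, Theorem A] proved that for each $\varepsilon>0$ there is an integer $n$ with the following property.

> $(*)$ If $G$ is a finite group and $A\subseteq G$ has $\operatorname{hg}(A)<1/n$, then there are a normal subgroup $H$ of index at most $n$ and a union $B$ of cosets of $H$ with $|A\triangle B|<\varepsilon|H|$.

Let $n(k,\varepsilon)$ be the least such integer. Girón's ultraproduct proof gives no bound on it. An earlier result of Terry and Wolf [TW3] treats abelian groups, with the weaker error $\varepsilon|G|$.

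For $k$-stable sets, the first results are due to Terry and Wolf [TW1, TW2] and to Conant, Pillay and Terry [CPT]. The best bounds in general groups are Conant's [C]. He obtains error $\varepsilon|H|$ with a normal subgroup of index $\exp^{(O_k(1))}(\varepsilon^{-1})$, where the proof bounds the tower height doubly exponentially in $k$. Without normality he obtains index $O(\varepsilon^{-e_k})$, where $e_k=k^{2^{2^{2k}}}$. In abelian groups of bounded exponent, the work of Alon, Fox and Zhao [AFZ] gives index $\varepsilon^{-(k-1)-o(1)}$ with error $\varepsilon|G|$, as well as a polynomial removal lemma.

### New results

**Theorem 1.** *For all sufficiently small $\varepsilon>0$,*
$$\exp^{(k-1)}\big(c\,\varepsilon^{-1}\log\varepsilon^{-1}\big)\le n(k,\varepsilon)\le\exp^{(k-1)}\big(C\varepsilon^{-1}\log\varepsilon^{-1}\big).$$
*The lower bound on the index holds even for $k$-stable sets.*

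**Theorem 2.** *Let $A$ be a subset of a finite group $G$, let $0<\varepsilon\le1/2$, and put $\kappa=k^4+k$.*

**(a)** *If $\operatorname{hg}(A)\le c\varepsilon^{\kappa}$, there are a subgroup $H$ of index at most $C\varepsilon^{-(k-1)}$ and a union $B$ of left cosets of $H$ with $|A\triangle B|<\varepsilon|G|$. The index bound is optimal up to the constant, even for $k$-stable sets.*

**(b)** *If $\operatorname{hg}(A)\le c\varepsilon^{2^{k-1}\kappa}$, there are a subgroup $H$ of index at most $C\varepsilon^{-(2^{k-1}-1)}$ and a union $B$ of left cosets of $H$ with $|A\triangle B|<\varepsilon|H|$. The exponent in the index bound cannot be lowered below $2^{\lfloor k/2\rfloor}-1$, even for $k$-stable subsets of $\mathbb F_3^n$.*

**(c)** *If $\operatorname{hg}(A)\le c\varepsilon^{(k+1)^{k+3}}$, there is a $k$-stable set $B$ with $|A\triangle B|<\varepsilon|G|$.*

Girón's main model-theoretic result [G, Theorems C and 4.7] concerns a space $\mathfrak X_{\varphi,M}$ of wide types, recalled in Section 2. It states that the Cantor–Bendixson rank of this space is less than $2^{k+1}-2$ when $\varphi$ is $I$-stable of ladder $k$.

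**Theorem 3.** *If $\varphi$ is $I$-stable of ladder $k$, then $\mathfrak X_{\varphi,M}$ has Cantor–Bendixson rank at most $k-1$; that is, its $k$-th derivative is empty. This is optimal for every $k\ge2$.*

For graphs, the known exponents come from binary trees, and their bounds in terms of $k$ are exponential. Malliaris and Shelah [MS] obtain $O(\varepsilon^{-(2^{k+1}-2)})$ parts for $k$-stable graphs. Coregliano and Jeronimo [CJ] obtain essentially tight bounds in terms of Littlestone dimension. For almost stable graphs, Terry and Wolf [TW4] obtain polynomial bounds, and Girón [G, Theorem 7.7] obtains definable parts without bounds.

**Theorem 4.** *Let $0<\varepsilon,\delta\le1/2$, and let $E$ be a finite relation with $\operatorname{hg}(E)\le c(\varepsilon^k\delta)^{k(k+2)}$. There are partitions $U=U_0\cup\dots\cup U_r$ and $V=V_0\cup\dots\cup V_s$ with $\mu(U_0),\mu(V_0)<\delta$ and*
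$$r,s\le C\varepsilon^{-(k-1)}\log(1/\delta)$$
*such that, for all $i,j\ge1$, the density of $E$ on $U_i\times V_j$ is at most $\varepsilon$ or at least $1-\varepsilon$. Each part other than $U_0,V_0$ has measure at least $c\varepsilon^{k-1}\delta$ and is a Boolean combination of $O(r+s)$ neighbourhoods. For $\delta=\varepsilon$, the number of parts is optimal up to the logarithmic factor.*

The main new ingredient is Theorem 6: a sufficiently *wide* tree of depth $k$ already contains a half-graph of height $k$. The usual argument of Hodges [H, Lemma 6.7.9] uses a binary tree of exponential depth. The rank we use is a finite version of Shelah's local rank [S, Chapter II]. As in [AFZ, C], we find subgroups among approximate stabilizers, and the idea of locating a gap between stabilizers is Conant's. A relative packing lemma then bounds the index of each new subgroup in terms of the drop in rank.

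The constants depending on $k$ are effective but large. We do not determine the exact exponent in Theorem 2(b), and we have not optimized the hypotheses on $\operatorname{hg}$ in Theorems 2 and 4.

## 2. Wide trees contain half-graphs

In this section $U$ and $V$ may be infinite. A row $x$ *separates* $Y,Y'\subseteq V$ if $E(x,\cdot)$ is identically $0$ on one of them and identically $1$ on the other. For $W\subseteq U$, the sets are *$W$-separated* if some $x\in W$ separates them. For $N\ge2$, define a rank as follows:

- $R_N(Y;W)\ge0$ if $Y\ne\emptyset$;
- $R_N(Y;W)\ge r+1$ if $Y$ has $N$ pairwise $W$-separated subsets $Y_i$, each with $R_N(Y_i;W)\ge r$.

The empty set has rank $-1$. The rank is nondecreasing in $Y$ and $W$, and nonincreasing in $N$.

The *degree* of a set of finite rank $r\ge0$ is the largest number of pairwise separated subsets of rank $r$ that it has. This lies between $1$ and $N-1$. Since separation passes to subsets, we have:

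> **(D)** If two separated subsets of $Y$ both have the same rank as $Y$, then both have smaller degree than $Y$.

Later we vary the notion of separation or the base case of the rank. The definition of degree and property (D) apply unchanged.

**Lemma 5.**

**(a)** *If $R_N(Y;W)\ge r$, then $R_N(Y';W')\ge r$ for some $Y'\subseteq Y$ and $W'\subseteq W$ with $|Y'|\le N^r$ and $|W'|\le N^{2r}$.*

**(b)** *If $R_{tN}(Y;W)\ge r$ and $Y$ is coloured with $t$ colours, then some colour class $Y'$ has $R_N(Y';W)\ge r$.*

**(c)** *If $N'\ge r4^N$ and $R_{N'}(Y;W^0\cup W^1)\ge r$, then there are $r_0,r_1\ge0$ with $r_0+r_1=r$ and $R_N(Y;W^e)\ge r_e$ for $e=0,1$.*

*Proof.* Each part is an induction on $r$, and is trivial for $r=0$. For $r\ge1$, apply the inductive hypothesis to the subsets witnessing the rank.

For (a), take the union of the resulting witnesses and add one separating row for each pair of subsets. This uses at most $N^{2r-1}+\binom N2\le N^{2r}$ rows.

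For (b), at least $N$ of the $tN$ subsets yield the same colour.

For (c), at least $4^N$ subsets yield the same pair $(r_0,r_1)$ with sum $r-1$. By Ramsey's theorem, $N$ of these are pairwise $W^e$-separated for a single $e$. Increase that $r_e$ by one. ∎

An *$r$-ladder in $(W,Y)$* consists of $x_1,\dots,x_r\in W$ and $y_0,\dots,y_r\in Y$ with $E(x_i,y_j)=1\iff i\le j$. Omitting $y_0$ gives a half-graph of height $r$.

**Theorem 6.** *For every $r\ge0$ there is $N_r$ such that, in any relation, $R_{N_r}(Y;W)\ge r$ implies that $(W,Y)$ contains an $r$-ladder.*

*Proof.* Take $N_0=2$. For $r\ge1$, put $n=\max_{s<r}N_s$, $n'=r4^n$ and $D=(n')^{2r}$. Choose $T$ so that every colouring of the pairs of a $T$-element set with $4^{D^2}$ colours has a monochromatic subset of size $2r+1$. Put $N_r=2^{TD}n'$.

Suppose $R_{N_r}(Y;W)\ge r$. Take pairwise $W$-separated sets $P_1,\dots,P_T\subseteq Y$ with $R_{N_r}(P_i;W)\ge r-1$. Successively choose nonempty $Y_i\subseteq P_i$ and $W_i\subseteq W$, each of size at most $D$, such that:

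- $R_{n'}(Y_i;W_i)\ge r-1$;
- every row in $W_1\cup\dots\cup W_{i-1}$ is constant on $Y_i$.

To do this, colour $P_i$ by the values of the earlier rows, and apply Lemma 5(b) followed by Lemma 5(a).

Enumerate $W_i=\{x_{i,a}:1\le a\le D\}$ and $Y_i=\{y_{i,b}:1\le b\le D\}$, allowing repetitions. Colour each pair $i<j$ by the two matrices $(E(x_{i,a},y_{j,b}))_{a,b}$ and $(E(x_{j,a},y_{i,b}))_{a,b}$. Pass to a monochromatic set and relabel it, in order, as $0,\dots,2r$. There are then functions $f,g$ with
$$E(x_{i,a},y_{j,b})=\begin{cases}f(a)&\text{if }i<j,\\ g(a,b)&\text{if }i>j.\end{cases}$$
The first value does not depend on $b$, because earlier rows are constant on $Y_j$.

If $f(a)=1$ and $g(a,b)=0$ for some $a,b$, then the rows $x_{2i-1,a}$ for $1\le i\le r$ and the columns $y_{2j,b}$ for $0\le j\le r$ form an $r$-ladder. If $f(a)=0$ and $g(a,b)=1$, the same elements form one in reverse order.

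We may therefore assume that $g(a,b)=f(a)$ for all $a,b$. Put $W_i^e=\{x_{i,a}:f(a)=e\}$. Every row in $W_i^e$ is identically $e$ on $Y_j$ for all $j\ne i$. By Lemma 5(c), for each $i$ there is $s_i\in\{0,\dots,r-1\}$ with
$$R_n(Y_i;W_i^1)\ge s_i,\qquad R_n(Y_i;W_i^0)\ge r-1-s_i.$$
Choose $i\ne j$ with $s_i=s_j=s$. Some $x\in W$ separates $Y_i$ and $Y_j$. Exchanging $i$ and $j$ if necessary, we may assume that $x$ is $0$ on $Y_i$ and $1$ on $Y_j$.

By induction, $(W_i^1,Y_i)$ contains an $s$-ladder $x_1,\dots,x_s;\,y_0,\dots,y_s$. Likewise $(W_j^0,Y_j)$ contains an $(r-1-s)$-ladder, which we label $x_{s+2},\dots,x_r;\,y_{s+1},\dots,y_r$. The rows of the first ladder are $1$ on the columns of the second, and the rows of the second are $0$ on the columns of the first. Together with $x_{s+1}=x$, they form an $r$-ladder. ∎

From now on, $N=N_k$.

### Proof of Theorem 3

In the setting of [G], $I=(I_x,I_y)$ is a pair of $\emptyset$-invariant $S_1$-ideals of formulas. A partial type is *wide* if it implies no formula in the relevant ideal. Wide types extend to complete wide types over any larger parameter set. Let $\mathrm w_M$ be the set of $y$-tuples whose type over the model $M$ is wide. Then $\mathfrak X=\mathfrak X_{\varphi,M}$ is the space of wide complete $\varphi$-types over $\mathrm w_M$, with the Stone topology [G, Definition 4.4].

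We use two properties of a formula $\varphi$ that is $I$-stable of ladder $k$.

1. No half-graph of height $k$ for $\varphi$ can be enumerated so that each entry is wide over $M$ and the preceding entries [G, Corollary 3.4].
2. For $p\in\mathfrak X$ and $b\in\mathrm w_M$, whether $\varphi(x,b)\in p$ depends only on $p$ and $\operatorname{tp}(b/M)$ [G, Remark 4.6].

Take $U=\mathrm w_M$ and $V=\mathfrak X$, with $E(b,p)=1\iff\varphi(x,b)\in p$. We claim that every open set $O$ meeting the derivative $\mathfrak X^{(r)}$ has $R_N(O;U)\ge r$. This is clear for $r=0$. If $O$ meets $\mathfrak X^{(r+1)}$, it contains distinct points $p_1,\dots,p_N$ of $\mathfrak X^{(r)}$. Choose a finite $W\subseteq U$ that distinguishes them. The open sets $\{p\in O:p\text{ agrees with }p_i\text{ on }W\}$ are pairwise separated, and have rank at least $r$ by induction. This proves the claim.

Suppose $\mathfrak X^{(k)}\ne\emptyset$. After reversing indices, Theorem 6 gives $p_1,\dots,p_k\in\mathfrak X$ and $b_1,\dots,b_k\in\mathrm w_M$ with $\varphi(x,b_j)\in p_i\iff i\le j$. By property 2 and wide extension, we may successively replace each $b_j$ by a tuple of the same type over $M$ that is wide over $Mb_{<j}$. Then successively choose $a_i$ realizing the restriction of $p_i$ to $b_1,\dots,b_k$, and wide over $Mb_1\dots b_ka_{<i}$. This contradicts property 1.

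For optimality, take the two-sorted structure whose $y$-sort is $\mathbb N$ and whose $x$-sort consists of the subsets of $\mathbb N$ of size at most $k-1$. Name every element by a constant. Let $\varphi(x,y)$ be $y\in x$, which is $k$-stable.

On each sort, take a probability measure concentrated on the named elements and giving each of them positive mass. These measures are $\emptyset$-invariant, so their null ideals are $\emptyset$-invariant and $S_1$ [G, Example 2.3]. Every named element is wide over $M$, so distinct named sets $a$ give distinct points $p_a\in\mathfrak X$. If $|a|<k-1$, then $p_{a\cup\{n\}}\to p_a$ as $n\to\infty$. Hence $p_\emptyset\in\mathfrak X^{(k-1)}$. ∎

## 3. Relations with few half-graphs

From now on all relations are finite. Give $V$ the pseudometric
$$d(y,y')=\mu\{x:E(x,y)\ne E(x,y')\}.$$
We use the Sauer–Shelah lemma in the following form: a family of subsets of a $w$-element set that shatters no $k$-element set has at most $(w+1)^{k-1}$ members. The next proof is a sampling argument of the kind used in [AFZ].

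**Lemma 7.** *There are $c>0$ and $t_0\in(0,1/(2k)]$, depending only on $k$, with the following property. Let $0<t\le t_0$ and $0<\gamma\le1$, and suppose $\operatorname{hg}(E)\le c\gamma^kt^{k(k+1)}$. Then the set $V'$ of columns whose closed $t$-ball has measure at least $\gamma t^k$ satisfies $\mu(V')>1-\gamma$.*

*Proof.* Put $w=\lceil t^{-1-1/k}\rceil$ and $n=2(w+1)^{k-1}$. Then $n=O(t^{-k+1/k})$ and $nw=O(t^{-k-1})$. If $t_0$ is small, we therefore have $t^k+e^{-tw}<1/(2n)$.

Suppose $\mu(V\setminus V')\ge\gamma$. Sample $w$ rows from $U$ and $n$ columns from $V\setminus V'$, uniformly and independently. The sample contains a half-graph of height $k$ with probability at most $(nw)^k\gamma^{-k}\operatorname{hg}(E)$, which is at most $1/2$ if $c$ is small.

If the sample contains none, its columns shatter no $k$ of its rows. They then have at most $n/2$ distinct patterns, so at least $n/2$ pairs of sampled columns agree on all sampled rows. The expected number of agreeing pairs is thus at least $n/4$.

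On the other hand, a given pair is at distance at most $t$ with probability less than $t^k$. It therefore agrees with probability at most $t^k+e^{-tw}<1/(2n)$. The expected number of agreeing pairs is then less than $n/4$, a contradiction. ∎

For $\bar y=(y_1,\dots,y_k)$ and $1\le i\le k$, put
$$X_i(\bar y)=\{x:\ \text{for all }j,\ E(x,y_j)=1\iff i\le j\}.$$
Call $V'\subseteq V$ *$\theta$-tame* if for every $\bar y\in(V')^k$ there is an $i$ with $\mu(X_i(\bar y))<\theta$.

**Lemma 8.** *Let $0<\theta,\gamma\le1$. If $\operatorname{hg}(E)\le c\gamma^k\theta^{k(k+1)}$, then some $\theta$-tame set $V'$ has $\mu(V')>1-\gamma$. If $A\subseteq G$ and $\operatorname{hg}(A)\le c\theta^{k(k+1)}$, then the whole column set $G$ is $\theta$-tame.*

*Proof.* Take $V'$ from Lemma 7 with $t=t_0\theta$. Suppose $\bar y\in(V')^k$ has $\mu(X_i(\bar y))\ge\theta$ for all $i$. Whenever $d(y_j,y_j')\le t$ for all $j$, we have $\mu(X_i(\bar y'))\ge\theta-kt\ge\theta/2$. Hence $\operatorname{hg}(E)\ge(\gamma t^k)^k(\theta/2)^k$, which is impossible for small $c$.

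In the group case take $\gamma=1$. Then $V'$ is nonempty. All $t$-balls have the same measure by left translation, so $V'=G$. ∎

## 4. Rank controls index

Fix $A\subseteq G$, and assume throughout this section that $G$ is $\theta$-tame. Put
$$\ell(g)=\mu(A\triangle Ag),\qquad S(t)=\{g:\ell(g)\le t\}.$$
Then $d(y,y')=\ell(y^{-1}y')$ and $\ell(gh)\le\ell(g)+\ell(h)$. Set $L=N^k$, $\lambda=32L$ and $\sigma=2^L\theta$.

Call two subsets of $G$ *robustly separated* if the rows that separate them have measure at least $\sigma$. Define a rank $\rho$ exactly as $R_N$ was defined, using robust separation. It is monotone and invariant under left translation. As in Lemma 5(a), a set of rank at least $r$ has a subset of size at most $N^r$ and rank at least $r$.

The *trace* of a row $x$ on a set $Y$ is the restriction of $E(x,\cdot)$ to $Y$. The *weight* of a trace is the measure of the set of rows having that trace.

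**Lemma 9.** $\rho(G)\le k-1$.

*Proof.* Otherwise some $Y$ with $|Y|\le L$ has $\rho(Y)\ge k$. Let $W$ consist of the rows whose trace on $Y$ has weight at least $\theta$. Then $\mu(G\setminus W)<\sigma$, so robustly separated sets are $W$-separated. Thus $R_N(Y;W)\ge k$, and Theorem 6 gives a half-graph with rows in $W$ and columns $\bar y\in Y^k$. Every $X_i(\bar y)$ then has measure at least $\theta$, contradicting tameness. ∎

**Lemma 10 (relative packing).** *Put $C_0=4^{kN}8^k$. Let $0<u\le1$, and suppose $\theta\le cu^{k^2-k+1}$. Let $Z\subseteq S(u/\lambda)$ with $1\le|Z|\le L$. If $P\subseteq G$ is nonempty and its distinct elements are at distance at least $u$, then*
$$|P|\le C_0\,u^{-(\rho(PZ)-\rho(Z))}.$$

*Proof.* We may assume $|P|\le2C_0u^{-(k-1)}$. Indeed, by Lemma 9, any subset of $P$ of size $\lfloor C_0u^{-(k-1)}\rfloor+1$ would itself be a counterexample.

Put $Q=PZ$, and call a row *popular* if its trace on $Q$ has weight at least $\sigma$. To bound the measure of the unpopular rows, remove for each $\bar y\in Q^k$ one set $X_i(\bar y)$ of measure less than $\theta$. The remaining rows shatter no $k$-element subset of $Q$, so they have at most $(|Q|+1)^{k-1}$ traces on $Q$. The unpopular rows therefore have measure at most
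$$|Q|^k\theta+(|Q|+1)^{k-1}\sigma=O(u^{-k(k-1)}\theta),$$
which is at most $u/8$ for small $c$.

*Claim.* Every $P'\subseteq P$ with $|P'|\ge2$ has a subset $P''$ satisfying one of the following:

1. $|P''|\ge|P'|/4$, and $P''Z$ has the same rank as $P'Z$ but smaller degree;
2. $|P''|\ge u|P'|/8$, and $\rho(P''Z)<\rho(P'Z)$.

Say that a row $x$ is *steady at $y$* if $E(x,yz)=E(x,y)$ for all $z\in Z$. For each $y$, the rows that are not steady at $y$ have measure at most $Lu/\lambda=u/32$. Call a row *usable* if it is popular and is steady at half or more of the points of $P'$. By Markov's inequality, the unusable rows have measure at most $u/8+u/16$. Put
$$P_x^e=\{y\in P':x\text{ is steady at }y\text{ and }E(x,y)=e\}.$$

Suppose that, for some usable $x$, both $P_x^0Z$ and $P_x^1Z$ have rank $\rho(P'Z)$. These sets are robustly separated, because $x$ is popular. By (D), the larger of $P_x^0$ and $P_x^1$ satisfies alternative 1.

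Otherwise, for each usable $x$ choose $p(x)\in\{0,1\}$ with $\rho(P_x^{1-p(x)}Z)<\rho(P'Z)$. Set $p(x)=0$ for all other rows. By the triangle inequality, at most one $y\in P'$ has $\mu\{x:E(x,y)\ne p(x)\}<u/2$. For every other $y\in P'$, the usable rows $x$ with $y\in P_x^{1-p(x)}$ have measure at least
$$\frac u2-\frac u8-\frac u{16}-\frac u{32}\ge\frac u4.$$
By averaging, some usable $x$ has $|P_x^{1-p(x)}|\ge(|P'|-1)u/4\ge u|P'|/8$. This gives alternative 2 and proves the claim.

Starting from $P$, apply the claim until one point remains. At every stage $P'Z$ contains a left translate of $Z$, so its rank is at least $\rho(Z)$. Hence there are at most $D=\rho(PZ)-\rho(Z)$ steps of the second kind, and at most $kN$ of the first. It follows that $1\ge4^{-kN}(u/8)^D|P|$. ∎

**Proposition 11.** *There is $C_1=C_1(k)\ge2$ with the following property. Suppose $0<\delta\le1$ and $\theta\le c\delta^{k^2-k+1}$. Then every subgroup $H\le G$ has a subgroup $K\subseteq S(\delta)$ with*
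$$[H:K]\le C_1\,\delta^{-(\rho(H)-\rho(K))}.$$

*Proof.* Put $q=C_0+1$ and $J=2qk$. For $0\le j\le J$, put $t_j=\delta\lambda^{-j}$ and $S_j=H\cap S(t_j)$. For small $c$, Lemma 10 applies with every $u=t_j$.

We first show that $S_j=S_{j+1}$ for some $j<J$. Suppose not, and choose $h_j\in S_j\setminus S_{j+1}$ for every $j<J$. For $a\in\{0,2q,\dots,2q(k-1)\}$, put
$$P=\{h_{a+1},h_{a+3},\dots,h_{a+2q-1}\},\qquad u=t_{a+2q-1}.$$
For indices $i<j$ in this list,
$$d(h_i,h_j)\ge\ell(h_i)-\ell(h_j)>t_{i+1}-t_{i+2}\ge t_{i+2}\ge u.$$
Choose $Z\subseteq S_{a+2q}$ with $|Z|\le L$ and $\rho(Z)=\rho(S_{a+2q})$. Then $Z\subseteq S(u/\lambda)$, and $PZ\subseteq S_a$ by subadditivity of $\ell$. Since $|P|=q>C_0$, Lemma 10 gives
$$\rho(S_a)\ge\rho(PZ)>\rho(Z)=\rho(S_{a+2q}).$$
These $k$ strict inequalities give $\rho(S_0)\ge k$, contradicting Lemma 9.

Now let $K=S_j=S_{j+1}$. It contains the identity, and it is closed under multiplication because $2t_{j+1}\le t_j$. So it is a subgroup.

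Let $P$ be a set of representatives for the left cosets of $K$ in $H$. Its distinct elements are at distance greater than $t_j$. Choose $Z\subseteq K\subseteq S(t_j/\lambda)$ with $|Z|\le L$ and $\rho(Z)=\rho(K)$. As $PZ\subseteq H$, Lemma 10 gives $[H:K]\le C_0t_j^{-(\rho(H)-\rho(K))}$. We may therefore take $C_1=C_0\lambda^{Jk}$. ∎

## 5. Upper bounds in groups

All our upper bounds for groups follow from one statement with an arbitrary error function. Recall that $\kappa=k^4+k$.

**Theorem 12.** *There is $c=c(k)\in(0,1]$ with the following property. Let $F:[1,\infty)\to[1,\infty)$ be nondecreasing, and define*
$$M_0=C_1,\qquad M_{i+1}=C_1M_iF(M_i),\qquad M=M_{k-1}.$$
*Suppose $\operatorname{hg}(A)\le cF(M)^{-\kappa}$. Then there is a subgroup $H$ of index $m\le M$ such that, for every subgroup $H'\le H$, some union $B$ of left cosets of $H'$ satisfies $\mu(A\triangle B)\le1/F(m)$.*

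*Proof.* Let $\theta$ be a sufficiently small constant multiple of $F(M)^{-(k^2-k+1)}$. Since $(k^2-k+1)k(k+1)=\kappa$, Lemma 8 shows that $G$ is $\theta$-tame if $c$ is small. Proposition 11 then applies for all $\delta\in[1/F(M),1]$.

Call a subgroup $K$ *admissible* if $[G:K]\le M_i/C_1$, where $i=\rho(G)-\rho(K)$. Note that $0\le i\le k-1$. The group $G$ is admissible. Choose an admissible $K$ with $i$ maximal.

Apply Proposition 11 to $K$ with $\delta=1/F(M_i)$. It gives a subgroup $H\le K$, contained in $S(1/F(M_i))$, with
$$[G:H]\le M_iF(M_i)^D,\qquad D=\rho(K)-\rho(H).$$
If $D\ge1$, the right-hand side is at most $M_{i+D}/C_1$. Then $H$ is admissible, contradicting maximality. Hence $D=0$ and $m=[G:H]\le M_i\le M$. In particular, $\ell(h)\le1/F(m)$ for all $h\in H$.

Given $H'\le H$, let $B$ be the union of the left cosets of $H'$ in which $A$ has density at least $1/2$. Let $\alpha$ be the density of $A$ in a uniformly random left coset of $H'$. As in [AFZ],
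$$\mu(A\triangle B)=\mathbb E\min(\alpha,1-\alpha)\le\mathbb E\,2\alpha(1-\alpha)=\mathbb E_{h\in H'}\ell(h)\le1/F(m).\qquad∎$$

**Upper bound in Theorem 1.** Take $F(s)=2s^s/\varepsilon$, and let $H'$ be the normal core of $H$. Then $[G:H']\le m!\le m^m$, so $|A\triangle B|<\varepsilon|H'|$. Thus $(*)$ holds with $n=\lceil c^{-1}F(M)^\kappa\rceil$, which is at least $M^M$.

We have $2C_1/\varepsilon\le M_1=O(1/\varepsilon)$, and hence $M_{i+1}\le M_i^{2M_i}$ for $i\ge1$. Put $a_i=M_i\log M_i$. Then $a_{i+1}\le M_{i+1}^2\le e^{4a_i}$ for $i\ge1$, and $\log n\le C_2a_{k-1}$ for some $C_2=C_2(k)\ge4$. The numbers $b_i=2C_2a_i$ satisfy $b_{i+1}\le e^{b_i}$ for $i\ge1$. Therefore
$$n\le e^{b_{k-1}}\le\exp^{(k-1)}(b_1),\qquad b_1=O(\varepsilon^{-1}\log\varepsilon^{-1}).\qquad∎$$

**Upper bounds in Theorem 2(a) and (b).** Take $H'=H$. For (a), use $F(s)=2/\varepsilon$, which gives $M=O(\varepsilon^{-(k-1)})$. For (b), use $F(s)=2s/\varepsilon$. Then $M_{i+1}=2C_1M_i^2/\varepsilon$, so $M=O(\varepsilon^{-(2^{k-1}-1)})$ and $F(M)=O(\varepsilon^{-2^{k-1}})$. ∎

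**Proof of Theorem 2(c).** Take $F(s)=2k(s/t_0)^k/\varepsilon$, with $t_0$ from Lemma 7. The recursion gives $M_i=O(\varepsilon^{-((k+1)^i-1)/k})$, so $F(M)=O(\varepsilon^{-(k+1)^{k-1}})$. Since $\kappa\le(k+1)^4$, the hypothesis makes $\operatorname{hg}(A)$ at most a sufficiently small constant multiple of $F(M)^{-\kappa}$.

Theorem 12 gives a subgroup $H$ of index $m\le M$ and a union $B$ of its left cosets with
$$\mu(A\triangle B)\le\frac{\varepsilon t^k}{2k}<\varepsilon,\qquad t=\frac{t_0}m.$$
Note that $t^k/2\ge1/F(M)$. It remains to show that $B$ is $k$-stable.

Exchanging rows and columns and reversing indices shows that $\operatorname{hg}(A^{-1})=\operatorname{hg}(A)$. By Lemma 7 for $A^{-1}$ with $\gamma=1$, the set $T=\{g:\mu(gA\triangle A)\le t\}$ has measure at least $t^k$. For $g\in T$ we have $\mu(gB\triangle B)\le2t<1/m$. Both $gB$ and $B$ are unions of left cosets of $H$, so $gB=B$.

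Suppose $(x_i),(y_j)$ is a half-graph of height $k$ for $B$. It remains one when $x_i$ is replaced by any element of $x_iT^{-1}$. The sets $X_i(\bar y)$ defined from $A$ therefore all have measure at least
$$t^k-k\mu(A\triangle B)\ge t^k/2\ge1/F(M).$$
This contradicts Lemma 8 with $\theta=1/F(M)$. ∎

## 6. Lower bounds in groups

Throughout this section $\varepsilon$ is sufficiently small. If $B$ is a union of left cosets of $H$, then
$$\ell(h)\le2\mu(A\triangle B)\qquad\text{for all }h\in H.\tag{1}$$

### The tower in Theorem 1

For a chain of groups $G=K_0\ge K_1\ge\dots\ge K_r$, define the *depth* of $g$ to be the largest $i$ with $g\in K_i$. Let $A$ be the set of elements of odd depth.

We claim that $A$ is $(r+1)$-stable. For $r=0$ it is empty. For $r\ge1$, we have $A=K_1\setminus A'$, where $A'$ is the corresponding set for the chain $K_1\ge\dots\ge K_r$. A half-graph of height $r+1$ for $A$ is connected, so it lies in a single left coset of $K_1$. Translate it into $K_1$. Then $x_i^{-1}y_j\in A'\iff i>j$. The rows $x_{r+1},\dots,x_2$ and columns $y_r,\dots,y_1$ form a half-graph of height $r$ for $A'$, contrary to induction.

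Now take $r=k-1$, $n_1=\lfloor1/(3\varepsilon)\rfloor\ge8$ and $n_{i+1}=(n_i-1)!$. Put
$$G=\prod_{i=1}^r\operatorname{Alt}(n_i),\qquad K_i=\{g:g_j(1)=1\text{ for all }j\le i\}.$$
The resulting set $A$ is $k$-stable. Suppose that $H$ is normal and that $B$ is a union of its cosets with $|A\triangle B|<\varepsilon|H|$. The factors of $G$ are nonabelian simple, so $H$ is the product of some of them.

Suppose $H$ is nontrivial, and let the $i$-th factor be the first that it contains. Consider the elements $g\in K_{i-1}$ that also satisfy $g_{i+1}(1)\ne1$ when $i<r$. They form a set of measure at least $1/(2n_1\cdots n_{i-1})$, which is a union of cosets of the $i$-th factor. On each such coset, $A$ has density $1/n_i$ or $1-1/n_i$, while $1_B$ is constant. Hence
$$\frac1{2n_1\cdots n_i}\le\mu(A\triangle B)<\frac{\varepsilon}{[G:H]}\le\frac{\varepsilon}{\prod_{j<i}(n_j!/2)}.$$
This gives $\prod_{j<i}(n_{j+1}/2)<2\varepsilon n_i$. For $i=1$, that contradicts $2\varepsilon n_1\le2/3$. For $i>1$, the product is at least $n_i/2$, which is again a contradiction.

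So $H$ is trivial, and its index is at least $n_r!/2\ge n_k$. We have $n_2\ge\exp(c\varepsilon^{-1}\log\varepsilon^{-1})$ and $n_{i+1}\ge e^{n_i}$. The lower bound in Theorem 1 follows. ∎

### Optimality in Theorem 2(a)

Consider the relation $f(v)=0$ between nonzero linear functionals and nonzero vectors of $\mathbb F_q^k$. It is $k$-stable. Indeed, in a half-graph of height $k$, the functional $f_{j+1}$ vanishes on $v_{j+1},\dots,v_k$ but not on $v_j$. So $v_1,\dots,v_k$ is a basis, and $f_1$ vanishes on all of it, which is impossible.

If $v$ and $v'$ are not proportional, a random nonzero functional vanishes on exactly one of them with probability
$$\frac{2(q^{k-1}-q^{k-2})}{q^k-1}>\frac1q.\tag{2}$$

Let $q$ be a power of $2$ in $(1/(4\varepsilon),1/(2\varepsilon)]$. Take $G=\mathrm{GL}_k(\mathbb F_q)$ and $A=\{g:g_{11}=0\}$. The entry $(x^{-1}y)_{11}$ is the first row of $x^{-1}$ applied to the first column of $y$, so $A$ is $k$-stable.

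If a union $B$ of left cosets of $H$ has $\mu(A\triangle B)<\varepsilon$, then (1) and (2) show that $H$ fixes the line spanned by the first basis vector. Hence $[G:H]\ge q^{k-1}\ge(4\varepsilon)^{-(k-1)}$. ∎

### The lower bound in Theorem 2(b)

Put $r=\lfloor k/2\rfloor$, and let $q$ be the largest power of $3$ with $2\varepsilon q\le3^{-r}$. For $1\le i\le r$, let $V_i$ be an $\mathbb F_3$-vector space of size $n_i=q^{2^{i-1}}$. Then $n_i=q\,n_1\cdots n_{i-1}$. Put
$$G=\mathbb F_3^r\times V_1\times\dots\times V_r,$$
and write its elements as $g=(\bar g,g(1),\dots,g(r))$. With $e_1,\dots,e_r$ the standard basis of $\mathbb F_3^r$, let
$$A=\bigcup_{i=1}^rA_i,\qquad A_i=\{g:\bar g=e_i,\ g(i)=0\}.$$

*The set $A$ is $2r$-stable, and hence $k$-stable.* Give an edge $xy$ the colour $i$ if $y-x\in A_i$. The colour is determined by $\bar y-\bar x$. Each $A_i$ is a coset, so the endpoints of a monochromatic path of three edges are adjacent. Also, the relation $\bar y-\bar x\in\{e_1,\dots,e_r\}$ contains no $K_{2,2}$, because a sum $e_i+e_j$ determines the multiset $\{i,j\}$.

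Suppose there is a half-graph of height $2r$. Let $a$ be maximal with $\bar x_1=\dots=\bar x_a$. The edges $x_1y_j$ with $j\le a$ have distinct colours. Otherwise, for some $j<j'\le a$, the path $y_j,x_1,y_{j'},x_{j'}$ would be monochromatic, making $x_{j'}y_j$ an edge. Thus $a\le r$.

The absence of $K_{2,2}$ now gives $\bar y_{a+1}=\dots=\bar y_{2r}$. By the symmetric argument, the edges $x_iy_{2r}$ with $i>a$ have distinct colours. So $a=r$, and each of the two lists of edges uses every colour. Choose $j\le r<i$ so that $x_1y_j$ and $x_iy_{2r}$ both have the colour of $x_1y_{2r}$. Then $x_iy_j$ is an edge, a contradiction.

*The index must be large.* Put $K_i=\{g:\bar g=0,\ g(j)=0\text{ for all }j\le i\}$. We claim that
$$g\notin K_i\quad\Longrightarrow\quad\ell(g)\ge\mu(A_i)=3^{-r}/n_i.\tag{3}$$
Note that $\ell(g)=2\mu((A+g)\setminus A)$. If $\bar g=0$, then $g(j)\ne0$ for some $j\le i$, and $A_j+g$ is disjoint from $A$. If $\bar g\ne0$, then $A_1+g$ meets at most one $A_j$, necessarily with $j\ge2$. So at least two thirds of $A_1+g$ lies outside $A$. In both cases (3) follows.

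Suppose $H$ has index $m$, and a union $B$ of its cosets has $\mu(A\triangle B)<\varepsilon/m$. If $m\ge n_1\cdots n_{i-1}$, then (1) gives $\ell(h)<2\varepsilon q/n_i\le3^{-r}/n_i$ for all $h\in H$. By (3), $H\le K_i$, and so $m\ge n_1\cdots n_i$. By induction,
$$m\ge q^{2^r-1}\ge c\,\varepsilon^{-(2^r-1)}.\qquad∎$$

## 7. Proof of Theorem 4

We follow the extraction of good sets in [MS], using Theorem 6 in place of binary trees. Put
$$\eta=\varepsilon/6,\qquad a=2^{-kN}\eta^{k-1},\qquad\gamma=\eta a\delta,\qquad\theta=2^{-N^{2k}}\gamma.$$
Transposing a relation does not change $\operatorname{hg}$. So Lemma 8 gives a set $U'\subseteq U$ with $\mu(U')>1-\gamma$ that is $\theta$-tame for the transposed relation.

Define a rank $\tau$ on subsets of $V$ like $R_N(\,\cdot\,;U')$, but with base case $\tau(Y)\ge0\iff\mu(Y)\ge\gamma$. We claim that $\tau(V)\le k-1$. Otherwise a witnessing tree of depth $k$ uses a set $W\subseteq U'$ of at most $N^{2k}$ rows. Each leaf of the tree is a set of measure at least $\gamma$, so it contains a column whose pattern on $W$ is shared by a set of columns of measure at least $\theta$. These columns form a set $Y$ with $R_N(Y;W)\ge k$. Theorem 6, with indices reversed, now contradicts the tameness of $U'$.

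Call a nonempty $Y\subseteq V$ *good* if every row in $U'$ has density less than $\eta$ or greater than $1-\eta$ on $Y$. We show that every $Y$ with $\mu(Y)\ge\delta$ has a good subset of measure at least $a\mu(Y)$.

Start from $Y$. If the current set is not good, some row in $U'$ splits it into two parts, each of relative size at least $\eta$. If one part has smaller rank, pass to it. Otherwise pass to the larger part, which has smaller degree by (D).

As long as the current set has measure at least $a\mu(Y)$, both parts have measure at least $\gamma$, and hence nonnegative rank. So, including the step just taken, there have been at most $k-1$ steps of the first kind and at most $kN$ of the second. The new set therefore again has measure at least $a\mu(Y)$. The process stops at a good set after at most $k(N+1)$ steps.

Remove good sets $V_1,V_2,\dots$ in this way until the remainder $V_0$ has measure less than $\delta$. This gives $s\le1+a^{-1}\log(1/\delta)$ parts. Each has measure at least $a\delta$ and is a Boolean combination of at most $k(N+1)s$ neighbourhoods. Partition $U$ symmetrically.

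Fix $i,j\ge1$. At most an $\eta$-fraction of $U_i$ lies outside $U'$. So on $U_i\times V_j$, the relation $E$ agrees with some $\{0,1\}$-valued function $f(x)$ outside a $2\eta$-fraction of the pairs. Symmetrically, it agrees with some function $g(y)$ outside a $2\eta$-fraction. For some $y\in V_j$, the function $f$ therefore differs from the constant $g(y)$ on at most a $4\eta$-fraction of $U_i$. Hence $E$ is constant on $U_i\times V_j$ outside a fraction $6\eta=\varepsilon$ of the pairs.

For optimality, let $\delta=\varepsilon$ be small. Take the $k$-stable incidence relation between the hyperplanes and the one-dimensional subspaces of $\mathbb F_q^k$, where $q$ is a power of $2$ in $(1/(24\varepsilon),1/(12\varepsilon)]$.

Given partitions as in the theorem, $E$ differs in at most a $3\varepsilon$-fraction of its entries from a matrix that is constant on every $U_i\times V_j$ with $i,j\ge0$. At least half of the columns differ from this matrix in at most a $6\varepsilon$-fraction of their entries. Two such columns in the same part would be at distance at most $12\varepsilon\le1/q$, contrary to (2). Hence $s+1\ge q^{k-1}/2\ge c\varepsilon^{-(k-1)}$. ∎
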